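\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Stability in the Frobenius conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\let\ge\geqslant
\let\le\leqslant

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bD}{\mathbf{D}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newtheorem*{claim*}{Claim}
\newtheorem*{main_theorem}{Main theorem}
\newtheorem*{frobenius_theorem}{Frobenius theorem \cite{Fro}}
\newtheorem*{iy_theorem}{Iiyori--Yamaki theorem \cite{IY}}
\newtheorem*{hall_theorem}{Hall theorem \cite{Hall}}
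\newtheorem*{dm_formula}{Torus formula \cite{DM94}, \cite{DM15}}
\newtheorem*{praeger_theorem}{Praeger theorem \cite{Pra}}
\newtheorem*{ls_theorem}{Liebeck--Shalev theorem \cite{LS}}
\newtheorem*{mt_theorem}{Murai--Takegahara theorem \cite{MuT}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\maketitle

\begin{abstract}
If \(n\) divides the order of a finite group, then the equation \(x^n=1\) has \(kn\) solutions in this group for some integer \(k\). The Frobenius conjecture, proved by Iiyori and Yamaki, says that for \(k=1\) the solutions form a subgroup. We show that for arbitrary \(k\) they generate a subgroup of order at most \(n\cdot 2^{C(\log k)^C}\), where \(C\) is an absolute constant. A bound polynomial in \(k\) is impossible even for \(n=2\).
\end{abstract}

\section{Introduction}

Our starting point is a pair of classical theorems. The second one was known for almost a century as the Frobenius conjecture.

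\begin{frobenius_theorem}
For every finite group \(G\) and every \(n\), the set \(L_n(G)=\{x\in G: x^n=1\}\) has cardinality divisible by \(\gcd(n,|G|)\).
\end{frobenius_theorem}

\begin{iy_theorem}
If \(n\) divides \(|G|\) and \(|L_n(G)|=n\), then \(L_n(G)\) is a subgroup.
\end{iy_theorem}

The Frobenius theorem has many descendants. We shall use the following one.

\begin{hall_theorem}
If \(N\) is a normal subgroup of a finite group \(G\), then the number of elements of \(L_n(G)\) in any coset of \(N\) is divisible by \(\gcd(n,|N|)\).
\end{hall_theorem}

Others concern systems of equations and homomorphisms \cite{Sol69}, \cite{Yos}, \cite{BKV}. Asai and Yoshida \cite{AY} conjectured that \(\gcd(|F:F'|,|G|)\) always divides \(|\Hom(F,G)|\), and Khudyakov \cite{Khu} recently proved new cases of this. Each of these statements says that a certain ratio is an integer. The Iiyori--Yamaki theorem goes in the opposite direction: it recovers structure from the value of the ratio, but only when this value is \(1\). We obtain such an inverse theorem for all values.

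\begin{main_theorem}
There is an absolute constant \(C\) with the following property. If \(n\) divides the order of a finite group \(G\) and \(|L_n(G)|=kn\), then
\[|\langle L_n(G)\rangle|\le n\cdot 2^{C(\log k)^C}.\]
\end{main_theorem}

Since \(|\langle L_n(G)\rangle|\ge kn\), the ratio \(k\) is bounded precisely when all solutions lie in a normal subgroup whose order is a bounded multiple of \(n\). The quasi-polynomial shape of the bound is the right one: in Example~\ref{ex:lower} we have \(n=2\), and the solutions generate a group of order at least \(2^{c(\log k)^3}\). We do not determine the best exponent of \(\log k\).

As far as we know, no bound for \(|\langle L_n(G)\rangle|/n\) in terms of \(k\) alone was available. (Dietzmann's lemma on finite normal subsets gives a bound which depends on \(n\) as well.) Meng and Shi \cite{MS} and Heineken and Russo \cite{HR} studied groups in which the ratio is bounded for all \(n\) simultaneously. For \(n=|G|_p\) and \(p\)-solvable \(G\), Gheri \cite{Ghe} proved that the number of Sylow \(p\)-subgroups is at most \(k^{p/(p-1)}\). As we do below, he takes a geometric mean along a normal series. For \(n=|G|_{p'}\) and classical \(G\), lower bounds on \(k\) follow from the estimates for the proportion of \(p\)-regular elements in \cite{BGPW}.

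The proof depends on the classification of finite simple groups, and it uses the Iiyori--Yamaki theorem rather than reproving it. In the section ``Simple groups'' we count solutions in the cosets of a simple group in its automorphism group (averaging over maximal tori is a well-known device here, see \cite{IKS}). In the section ``Lifting solutions'' we distribute \(n\) among the chief factors and construct a random solution. The section ``Main theorem'' contains the rest of the proof and the example. Applications to infinite groups, to \(\pi\)-elements and to homomorphisms are collected in the section ``Some corollaries''.

\textbf{Notation and Conventions.} Groups are finite unless the context says otherwise, and algebraic groups are printed in boldface. Logarithms are taken to base \(2\). The letters \(c\) and \(C\) denote positive absolute constants, which may change from line to line. The \(p\)-part of an integer \(n\) is \(n_p=p^{v_p(n)}\), and \(\pi(n)\) is the set of prime divisors of \(n\). For a set of primes \(\pi\), the \(\pi\)-part of an element \(g\) is \(g_\pi\). A subset of a group is \emph{normal} if it is closed under conjugation. The Schur multiplier is denoted \(H_2(G)\); by Green's bound \cite{Gre},
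\begin{equation}\label{eq:green}
\log|H_2(G)|_p\le(\log|G|_p)^2 .
\end{equation}
We regard \(A_5\), \(A_6\) and \(A_8\) as groups of Lie type and the Tits group as sporadic. Thus \(|\Out S|\le 2\) for every non-abelian simple group \(S\) which is not of Lie type.

\section{Simple groups}

In this section \(S\) is a non-abelian simple group and \(|S|=de\), where \(d>1\) and \(e>1\). By \(\alpha\) we denote an automorphism of \(S\) whose order in \(\Out S\) is coprime to \(e\).

\begin{definition}
An element \(g\) of the coset \(S\alpha\subset\Aut S\) is \emph{good} if the \(\pi(e)\)-part of its order divides \(d\). The number of good elements of \(S\alpha\) is denoted \(d\,\gamma(\alpha)\).
\end{definition}

The good elements are the solutions of \(g^m=1\), where \(m=d\,|\Aut S|_{\pi(e)'}\). We have \(\gcd(m,|S|)=d\), and \(\alpha_{\pi(e)'}\) is good. So \(\gamma(\alpha)\) is a positive integer by the Hall theorem. Clearly \(\gamma(\alpha)\le e\) and \(\gamma(1)=|L_d(S)|/d\).

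\begin{theorem}\label{thm:simple}
If \(\alpha\) is inner or \(S\) is of Lie type, then
\[\gamma(\alpha)\ge2\qquad\text{and}\qquad\log\gamma(\alpha)\ge c\sqrt{\log e}.\]
In the remaining case \(\gamma(\alpha)\equiv\gamma(1)\pmod 2\).
\end{theorem}

The congruence is the Frobenius theorem for \(L_m(\Aut S)\), because in that case \(|\Out S|=2\) and \(e\) is odd. The inequality \(\gamma(1)\ge2\) follows from the Iiyori--Yamaki theorem. Hence, \emph{when \(\alpha\) is inner, we may assume that \(|S|\) is large}. In particular, the sporadic groups need no further attention. The other groups are treated in Lemmata~\ref{lem:alt}, \ref{lem:unip} and~\ref{lem:ss}.

\begin{lemma}\label{lem:two}
For distinct primes \(p\) and \(s\),
\[\gamma(1)\ge\frac1{d_pd_s}\sum_y|S:C_S(y)|_s,\]
where \(y\) runs over representatives of the conjugacy classes contained in \(L_{d_p}(S)\).
\end{lemma}

\begin{proof}
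Sorting the solutions by their \(p\)-parts, we get
\[|L_d(S)|=\sum_y|S:C_S(y)|\cdot|L_{d/d_p}(C_S(y))|.\]
Each summand is positive. It is divisible by \(|S:C_S(y)|_s\) and, by the Frobenius theorem, by \(d/d_p\).
\end{proof}

\begin{lemma}\label{lem:alt}
Theorem~\ref{thm:simple} holds for \(S=A_m\) and inner \(\alpha\).
\end{lemma}

\begin{proof}
We assume that \(m\) is large.

Suppose first that \(d_2\ge m\), so that all \(2\)-elements are good. Take a permutation whose cycle lengths are the terms of the binary expansion of \(m\). If it is odd, cut its longest cycle in half. The resulting \(2\)-element has centralizer of order at most \(2^{C(\log m)^2}\), so \(\gamma(1)\ge e\cdot2^{-C(\log m)^2}\). This gives \(\gamma(1)\ge\sqrt e\) unless \(\log e\le2C(\log m)^2\).

Assume the latter. A permutation is not good if and only if one of its cycle lengths is divisible by \(pd_p\) for some prime \(p\). Such a prime is odd, and Legendre's formula gives \(v_p(e)\ge\lfloor m/(pd_p)\rfloor\). So there are at most \(\log e\) forbidden lengths, and each of them exceeds \(m/(1+\log e)\). A random element of \(\Sym(m)\) has on average \(1/j\) cycles of length \(j\). Hence the proportion of elements of \(A_m\) which are not good is at most \(2(1+\log e)^2/m\le1/2\). Thus \(\gamma(1)\ge\max(2,e/2)\ge\sqrt e\).

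Now suppose that \(d_2<m\). Since \(\log e\le m\log m\), it suffices to show that \(\log\gamma(1)\ge m/3\). Let \(p\) be the largest prime divisor of \(d\), and let \(y\in A_m\) be a product of as many disjoint \(p\)-cycles as possible. If \(y\) has \(a\) such cycles and \(f\) fixed points, then \(f\le\min(p+1,m/2)\), and the centralizer of \(y\) in \(\Sym(m)\) has order \(p^aa!f!\).

If \(p\le m^{1/10}\), then the class of \(y\) has at least \(m^{(1/2-o(1))m}\) elements, whereas Mertens' estimate gives
\[\log d\le m\sum_{s\le p,\ s\text{ prime}}\frac{\log s}{s-1}\le\Bigl(\frac1{10}+o(1)\Bigr)m\log m .\]
If \(p>m^{1/10}\), then \(d_p\le p^{m/(p-1)}=2^{o(m)}\) and
\[|S:C_S(y)|_2\ge2^{m-a-f-O(\log m)}\ge2^{m/2-o(m)},\]
so we can apply Lemma~\ref{lem:two} with \(s=2\).
\end{proof}

Now let \(S=\bG^F/Z(\bG^F)\), where \(\bG\) is a simply connected simple algebraic group in characteristic \(\ell\) and \(F\) is a Steinberg endomorphism. Suppose that \(\bG\) has rank \(r\), dimension \(D\) and \(N\) positive roots, and define the real number \(q\ge\sqrt2\) by \(|S|_\ell=q^N\). Then \(|S|\le q^D\) and \(D\le Cr^2\), so
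\begin{equation}\label{eq:size}
\sqrt{\log e}\le Cr\log q .
\end{equation}
For every non-trivial automorphism \(y\) of \(S\) of order prime to \(\ell\) we have
\begin{equation}\label{eq:cent}
|S:C_S(y)|_\ell\ge q^{r/2}.
\end{equation}
Indeed, we may assume that \(y\) has prime order and use the description of centralizers in \cite[Chapter~4]{GLS}. If \(y\) is a field or graph-field automorphism, then \(|C_S(y)|_\ell\le q^{N/2}\). Otherwise \(|C_S(y)|_\ell=q^{N'}\), where \(N'\) is the number of positive roots of \(C_\bG(y)^\circ\). Here \(N-N'\ge r\) for inner-diagonal automorphisms and \(N-N'\ge r-1\ge r/2\) for graph automorphisms.

\begin{lemma}\label{lem:unip}
Theorem~\ref{thm:simple} holds if some \(\ell\)-element of \(S\) lies outside \(L_d(S)\).
\end{lemma}

\begin{proof}
The adjoint representation embeds \(S\) in \(\GL_D(\overline{\mathbb F}_\ell)\). So the assumption implies that \(d_\ell<D\) and that \(\ell\) divides \(e\). By \eqref{eq:size}, it suffices to prove that \(\gamma(\alpha)\ge2\) and \(\log\gamma(\alpha)\ge cr\log q\).

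Suppose that \(\alpha\) is not inner. Its order in \(\Out S\) is prime to \(\ell\), so the \(\ell'\)-part of any element of \(S\alpha\) lies in \(S\alpha\). Therefore
\[d\,\gamma(\alpha)=\sum_y|S:C_S(y)|\cdot|L_{d_\ell}(C_S(y))|,\]
where \(y\) represents the \(S\)-classes of good \(\ell'\)-elements of \(S\alpha\). By \eqref{eq:cent} and the Frobenius theorem, the \(\ell\)-part of each summand is at least \(\min(|S|_\ell,d_\ell q^{r/2})\). Hence \(\gamma(\alpha)\ge\min(e_\ell,q^{r/2})>1\). This is enough, because \(e_\ell\ge\max(2,q^N/D)\).

From now on \(\alpha\) is inner and \(|S|\) is large. Proper subgroups of \(S\) have index at least \(q^{cr}\) (see \cite[\S\S5.2, 5.3]{KL}). If \(d\) is a power of \(\ell\), then a single class of elements of order \(\ell\) gives \(\gamma(1)\ge q^{cr}/D\), as required. Otherwise we fix a prime divisor \(p\ne\ell\) of \(d\) and use Lemma~\ref{lem:two} with \(s=\ell\).

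Suppose that \(r\) exceeds a sufficiently large constant. Then \(S\) is classical. Let \(V\) be its natural module, defined over the field with \(q'\in\{q,q^2\}\) elements. The corresponding matrix group has a subgroup \(\SL_m(q')\), where \(m=\lfloor r/2\rfloor\), which acts on \(V\) as the sum of its natural module, possibly the (twisted) dual module, and a trivial module. Let \(f\) be the order of \(q'\) modulo \(p\).

If \(f\le m/8\), take \(z\in\GL_f(q')\) of order \(p\) without the eigenvalue \(1\). Let \(y\in\SL_m(q')\) be the block diagonal matrix with \(\lfloor m/(4f)\rfloor\) pairs of blocks \(z,z^{-1}\) and an identity block. If \(f>m/8\), let \(y\) be any matrix of order \(p\) in the group; it has at least \(f\) distinct eigenvalues. In both cases every eigenspace of \(y\) over \(\overline{\mathbb F}_\ell\) has codimension at least \(m/8-1\).

Thus at least \(cr^2\) ordered pairs of weights of \(V\) take different values on \(y\). The difference of two distinct weights is a root for all but at most \(\dim V\) pairs, and each root arises at most twice. Hence at least \(cr^2\) roots are non-trivial on \(y\), and \(|S:C_S(y)|_\ell\ge q^{cr^2}\). A Sylow \(p\)-subgroup normalizes a maximal torus, so \(d_p\le q^{Cr\log r}\). Lemma~\ref{lem:two} now gives \(\log\gamma(1)\ge cr^2\log q\).

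Finally, suppose that \(r\) is bounded, so that \(q\) is large. A Sylow \(p\)-subgroup of \(S\) is monomial in \(\GL_D(\overline{\mathbb F}_\ell)\), and hence has a diagonal subgroup \(A\) of index at most \(D!\). We have \(|L_{d_p}(A)|\ge d_p/D!\), and each conjugacy class meets \(A\) in at most \(D!\) elements. So \(L_{d_p}(S)\) contains at least \(\max(2,d_p/D!^2)\) classes, and at least half of them are non-trivial. Lemma~\ref{lem:two} and \eqref{eq:cent} give \(\gamma(1)\ge cq^{r/2}\).
\end{proof}

In the last case we average over maximal tori. Let \(F_0\) be a Steinberg endomorphism of \(\bG\), and let \(\tau\) be an automorphism of finite order of the algebraic group \(\bG\) commuting with \(F_0\). Let \(\tau_0\) be a pinned (possibly trivial) automorphism which commutes with \(F_0\) and differs from \(\tau\) by an inner automorphism. The group \(\bH=C_\bG(\tau_0)\) is connected and semisimple \cite[\S8]{Ste}. For each element \(w\) of its Weyl group \(W\), choose an \(F_0\)-stable maximal torus \(\bT_w\subset\bH\) of type \(w\). The elements of the coset \(\bG\tau\subset\bG\rtimes\langle\tau\rangle\) which centralize \(\bT_w\) form a coset \(\bD_w\) of the maximal torus \(C_\bG(\bT_w)\). They act on this torus as \(\tau_0\) does.

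\begin{dm_formula}
Let \(f\) be a class function on \(\bG^{F_0}\tau\) such that \(f(h)\) depends only on \(h_{\ell'}\). Then
\[\frac1{|\bG^{F_0}|}\sum_{h\in\bG^{F_0}\tau}f(h)=\frac1{|W|}\sum_{w\in W}\frac1{|\bD_w^{F_0}|}\sum_{h\in\bD_w^{F_0}}f(h).\]
\end{dm_formula}

This combines, by adjunction, two facts of the Digne--Michel theory of disconnected groups (\cite[\S\S2, 4]{DM94}; see \cite{DM15} for an arbitrary stable coset). The constant function \(1\) is the average over \(W\) of the Deligne--Lusztig functions \(R_{\bD_w}^{\bG\tau}(1)\), and the Lusztig restriction of \(f\) is its ordinary restriction. When \(\tau\) is conjugation by an element of \(\bG^{F_0}\), which is always so for \(F_0\) of Suzuki or Ree type, the formula is classical. It then expresses the fact that the centralizer of a semisimple element has as many rational unipotent elements as rational maximal tori \cite[\S\S14, 15]{Ste}.

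\begin{lemma}\label{lem:mean}
For each prime \(p\), the average of \(v_p(|\bT_w^{F_0}|)\) over \(w\in W\) is at most \(\frac12v_p(|\bH^{F_0}|)\).
\end{lemma}

\begin{proof}
The endomorphism \(F_0\) acts on the reflection module of \(W\) as \(q_0\phi\), where \(\phi\) has finite order. Choose basic invariants of \(W\), of degrees \(\delta_i\ge2\), which are eigenvectors of \(\phi\) with eigenvalues \(\varepsilon_i\). Then (see \cite[\S\S24, 25]{MaT})
\[|\bT_w^{F_0}|=\pm\det(1-q_0\phi w),\qquad|\bH^{F_0}|_{\ell'}=\pm\prod_i(1-\varepsilon_iq_0^{\delta_i}).\]
By Solomon's theorem \cite{Sol63}, the invariant differential forms are an exterior algebra, over the ring of invariants, on the differentials of the basic invariants. Taking the graded trace of \(\phi\), we obtain
\[\frac1{|W|}\sum_w\frac{\det(1-\eta\phi w)}{\det(1-\xi\phi w)}=\prod_i\frac{1-\eta\varepsilon_i\xi^{\delta_i-1}}{1-\varepsilon_i\xi^{\delta_i}}.\]
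Differentiate with respect to \(\eta\) at \(\eta=\xi\), and integrate the resulting identity between logarithmic derivatives. This gives
\[\prod_w\det(1-\xi\phi w)=\prod_i(1-\varepsilon_i\xi^{\delta_i})^{|W|/\delta_i}.\]
For \(\xi=q_0\) all the factors are algebraic integers. Hence \(\prod_w|\bT_w^{F_0}|^2\) divides \(|\bH^{F_0}|^{|W|}\).
\end{proof}

\begin{lemma}\label{lem:ss}
If all \(\ell\)-elements of \(S\) lie in \(L_d(S)\), then \(\gamma(\alpha)\ge e^{1/4}\).
\end{lemma}

\begin{proof}
Put \(\pi=\pi(e)\setminus\{\ell\}\). By the assumption, an element of \(S\alpha\) is good if and only if the \(\pi\)-part of its order divides \(d\). Replacing \(\alpha\) by \(\alpha_{\pi(e)'}\), we assume that the order \(o\) of \(\alpha\) is coprime to \(e\).

We first remove the field part of \(\alpha\) by Shintani descent. The automorphism \(\alpha\) is induced by a bijective endomorphism \(\sigma\) of \(\bG\) such that \(\sigma\) commutes with \(F\) and \(\sigma^o\) is a power of \(F\) \cite[\S2.5]{GLS}. Each element of the abelian group \(\Lambda=\langle F,\sigma\rangle\) is the product of an automorphism of the algebraic group and a power of the basic Frobenius map (or special isogeny). Euclid's algorithm, applied to the exponents of these powers, gives a unimodular change of generators \((F,\sigma)\mapsto(F_0,\tau)\) such that \(F_0\) is a Steinberg endomorphism and \(\tau\) is an automorphism of the algebraic group. Write \(F=F_0^u\tau^v\). Both \(u\) and the order of \(\tau\) divide \(|\Lambda:\langle F\rangle|\), and so they divide \(o\).

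The same change of generators gives a \(\bG\)-equivariant bijection between the commuting pairs \((A,B)\in\bG F\times\bG\sigma\) and the commuting pairs \((A_0,B_0)\in\bG F_0\times\bG\tau\) in \(\bG\rtimes\Lambda\). By the Lang--Steinberg theorem, the \(\bG\)-orbits of the former correspond to the \(\bG^F\)-classes in \(\bG^F\sigma\), and the \(\bG\)-orbits of the latter correspond to the \(\bG^{F_0}\)-classes in \(\bG^{F_0}\tau\). In both cases stabilizers correspond to centralizers. So matching classes occupy equal proportions of the two cosets.

Modulo \(Z(\bG)\), the group \(\langle B_0\rangle\) embeds in the cyclic group \(\langle A,B\rangle/\langle A\rangle\) with index dividing \(u\). For \(A=F\), the order of this cyclic group is the order of the automorphism of \(S\) induced by \(B\), multiplied by a divisor of \(o\). We conclude that \(\gamma(\alpha)/e\) is the proportion of those \(h\in\bG^{F_0}\tau\) for which \(h_\pi^d\in Z(\bG)\).

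Now apply the torus formula. If \(h\in\bD_w^{F_0}\), then \(h_\pi\) lies in \(C_\bG(\bT_w)\) and commutes with \(h\). So \(h_\pi\in C_\bH(\bT_w)=\bT_w\). Multiplying \(h\) by a \(\pi\)-element of \(\bT_w^{F_0}\) multiplies \(h_\pi\) by the same element. Hence \(h_\pi\) is uniformly distributed on the Hall \(\pi\)-subgroup of \(\bT_w^{F_0}\). Let \(T_w\) be the image of this subgroup modulo \(Z(\bG)\). Then
\begin{equation}\label{eq:tori}
\frac{\gamma(\alpha)}e=\frac1{|W|}\sum_w\frac{|L_d(T_w)|}{|T_w|}\ge\Bigl(\prod_w\frac{\gcd(d,|T_w|)}{|T_w|}\Bigr)^{1/|W|}.
\end{equation}

The group \(\bH^{F_0}\) is fixed pointwise by \(F_0^u\tau_0^v\), which differs from \(F\) by an inner automorphism. By the Lang--Steinberg theorem, \(\bH^{F_0}\) is conjugate to a subgroup of \(\bG^F\). In particular, \(|T_w|\) divides \(|S|\). So for \(p\in\pi\) convexity gives
\[\max\bigl(0,\,v_p(|T_w|)-v_p(d)\bigr)\le\frac{v_p(|T_w|)}{v_p(|S|)}\,v_p(e).\]
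The order formulae show that \(|Z(\bG^F)|^2\) divides \(|S|\). By Lemma~\ref{lem:mean}, the average of \(v_p(|T_w|)\) is therefore at most \(\frac12v_p(|\bG^F|)\le\frac34v_p(|S|)\). Thus the right-hand side of \eqref{eq:tori} is at least \(e^{-3/4}\).
\end{proof}

Since \(\gamma(\alpha)\) is an integer and \(e>1\), Theorem~\ref{thm:simple} is proved.

\section{Lifting solutions}

Suppose that \(n\) divides \(|G|\) and \(|L_n(G)|=kn\), where \(k\ge2\). Let \(M\) be minimal among the normal subgroups of \(G\) whose order is divisible by \(n\). Fix a series
\[1=M_0<M_1<\dots<M_s=M\]
whose factors \(X_i=M_i/M_{i-1}\) are chief factors of \(G\). We distribute \(n\) among these factors, starting from the bottom:
\[m_0=n,\qquad a_i=\gcd(m_{i-1},|X_i|),\qquad m_i=m_{i-1}/a_i,\qquad b_i=|X_i|/a_i .\]
Then \(m_s=1\), \(n=a_1\cdots a_s\) and \(|M|/n=b_1\cdots b_s\). Moreover,
\begin{equation}\label{eq:coprime}
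\gcd(m_i,b_j)=1\quad\text{for }j\le i.
\end{equation}

\begin{definition}
A \emph{lift} of \(x\in L_{m_i}(M/M_i)\) is a preimage of \(x\) which lies in \(L_{m_{i-1}}(M/M_{i-1})\). The number of lifts of \(x\) is denoted \(a_i\gamma_i(x)\).
\end{definition}

\begin{lemma}\label{lem:lifts}
The number \(\gamma_i(x)\) is a positive integer. Moreover,
\begin{enumerate}
\item if the exponent of \(X_i\) divides \(a_i\), then every preimage of \(x\) is a lift, and \(\gamma_i(x)=b_i\);
\item if \(a_i=1\), then \(\gamma_i(x)=|X_i:C_{X_i}(y)|\) for each lift \(y\) of \(x\);
\item each subgroup \(H\) of index \(h\) in \(M/M_i\) contains an element \(x\in L_{m_i}(H)\) with \(\gamma_i(x)\le kh\).
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a preimage \(y\) of \(x\) which is a \(\pi(m_i)\)-element. The order of \(y^{m_i}\in X_i\) is coprime to \(b_i\), so it divides \(a_i\), and \(y\) is a lift. By the Hall theorem, the number of lifts is divisible by \(a_i\).

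Assertion~1 is clear. If \(a_i=1\), then \(m_i\) is coprime to \(|X_i|\), and all lifts are conjugate under \(X_i\) by the Schur--Zassenhaus theorem. This gives assertion~2.

Lifting repeatedly, we find at least \(a_1\cdots a_i\gamma_i(x)\) elements of \(L_n(M)\) above \(x\). So the sum of \(\gamma_i(x)\) over \(L_{m_i}(M/M_i)\) is at most \(km_i\). On the other hand, \(|L_{m_i}(H)|\ge\gcd(m_i,|H|)\ge m_i/h\). This gives assertion~3.
\end{proof}

We define a \emph{random solution} as follows. Start with \(x_s=1\in M/M_s\), choose \(x_{i-1}\) uniformly among the lifts of \(x_i\) for \(i=s,\dots,1\), and arrive at \(x_0\in L_n(M)\). We write \(\gamma_i\) for the random variable \(\gamma_i(x_i)\).

For a normal subgroup \(K\) of \(G\), we say that \(X_i\) is \emph{visible} in \(G/K\) if \(M_iK\ne M_{i-1}K\). In this case the natural map \(X_i\to M_iK/M_{i-1}K\) is an isomorphism.

\begin{lemma}\label{lem:random}
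The random solution has the following properties.
\begin{enumerate}
\item \(\sum_i\E\log\gamma_i\le\log k\).
\item The possible values of \(x_0\) generate \(M\).
\item If a normal subgroup \(K\) of \(G\) does not contain \(M\), then some \(X_i\) with \(a_i>1\) is visible in \(G/K\), and \(x_0K\) takes each value with probability at most \(1/2\).
\end{enumerate}
\end{lemma}

\begin{proof}
A possible value of \(x_0\) has probability \(1/(n\gamma_1\cdots\gamma_s)\). So the number of possible values is \(n\,\E(\gamma_1\cdots\gamma_s)\). This number is at most \(kn\), and assertion~1 follows by Jensen's inequality.

The possible values generate a normal subgroup of \(G\). If \(a_i>1\), then the identity of \(M/M_i\) has a non-trivial lift, so some possible value lies in \(M_i\setminus M_{i-1}\). Hence this normal subgroup covers every \(X_i\) with \(a_i>1\). Its order is therefore divisible by \(n\), and it equals \(M\) by minimality.

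Suppose that \(a_i=1\) for all visible factors. For such a factor the order of \(x_{i-1}\) is coprime to \(|X_i|\), so \(x_0\in M_iK\) implies \(x_0\in M_{i-1}K\). For invisible factors this implication is trivial. Hence \(x_0\in K\) always, and \(M\subset K\). This proves the first part of assertion~3. If \(X_i\) is visible and \(a_i>1\), then each value of \(x_i\) has at least two lifts, and distinct lifts are distinct modulo \(M_{i-1}K\). This proves the second part.
\end{proof}

\section{Main theorem}

For \(k=1\) the main theorem is the Iiyori--Yamaki theorem. So we keep the notation of the previous section, and call a quantity \emph{small} if it is at most \(C(\log k)^C\). What remains to be proved is the following.

\begin{theorem}\label{thm:main}
The number \(\log(|\langle L_n(G)\rangle|/n)\) is small.
\end{theorem}

We first show that \(\log(|M|/n)=\sum\log b_i\) is small. The factors with \(a_i>1\) are treated in Lemma~\ref{lem:first}, and those with \(a_i=1\) in Lemmata~\ref{lem:second} and~\ref{lem:third}. After that we bound the index of \(M\) in \(\langle L_n(G)\rangle\).

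\begin{lemma}\label{lem:first}
If \(a_i>1\) and \(b_i>1\), then \(\log b_i\) is small, and \(\gamma_i\ge2\) with probability at least \(1/2\).
\end{lemma}

\begin{proof}
If the exponent of \(X_i\) divides \(a_i\), then \(2\le\gamma_i=b_i\le k\) by Lemma~\ref{lem:lifts}. Otherwise \(X_i=S^t\) for a non-abelian simple group \(S\), and both \(d=\gcd(a_i,|S|)\) and \(e=|S|/d\) exceed \(1\). The number \(\beta=d^t/a_i\) is an integer, and \(b_i=\beta e^t\). In particular, \(e\) is coprime to \(m_i\).

Suppose that \(x\in L_{m_i}(M/M_i)\) permutes the \(t\) simple factors in cycles of lengths \(t_1,\dots,t_u\). Choose one factor in each cycle. For a uniformly random preimage \(y\) of \(x\), consider the automorphisms induced by \(y^{t_j}\) on the chosen factors. They are independent and uniformly distributed on some cosets \(S\alpha_j\), whose orders in \(\Out S\) divide \(m_i\). If all of them are good, then \(y^{m_i}\in X_i\) has order dividing \(d\), and \(y\) is a lift. Therefore
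\begin{equation}\label{eq:cycles}
\gamma_i(x)\ge\beta\,e^{t-u}\,\gamma(\alpha_1)\cdots\gamma(\alpha_u).
\end{equation}
Recall that \(e\ge\gamma(\alpha)\) for all \(\alpha\). We claim that
\begin{equation}\label{eq:beta}
\log\beta+t\sqrt{\log e}\le C\log k,
\end{equation}
which implies \(\log b_i\le C(\log k)^2\).

If \(S\) is of Lie type, then \eqref{eq:beta} follows from \eqref{eq:cycles}, Theorem~\ref{thm:simple} and Lemma~\ref{lem:lifts}(3) with \(h=1\). In this case \(\gamma_i\ge2\) always.

Otherwise consider the homomorphism \(G\to\Out S\wr\Sym(t)\), whose kernel \(K\) contains \(M_i\). If \(\gamma(1)=2\), then all \(\gamma(\alpha_j)\) are even, so \(\beta\gamma(1)^t\le k\). If \(\gamma(1)\ge3\), apply Lemma~\ref{lem:lifts}(3) to the preimage of \(\Sym(t)\) in \(M/M_i\). It has index at most \(2^t\), and for its elements all \(\alpha_j\) are inner. We get \(\beta(\gamma(1)/2)^t\le k\). In both cases \(\beta\gamma(1)^t\le k^3\), and Theorem~\ref{thm:simple} gives \eqref{eq:beta}.

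Finally, \eqref{eq:cycles} shows that \(\gamma_i\ge2\) unless \(x_0\) normalizes every simple factor and acts on it as an outer automorphism. This event prescribes a single non-trivial value of \(x_0K\). By Lemma~\ref{lem:random}(3), its probability is at most \(1/2\).
\end{proof}

For the factors with \(a_i=1\) we need two known theorems and two auxiliary lemmata. Recall that a subgroup is \emph{pronormal} if it is conjugate to each of its conjugates inside the subgroup which the two generate.

\begin{ls_theorem}
If \(B\) is a normal subset of a non-abelian simple group \(S\) and \(|B|\ge2\), then \(B^m=S\) for all \(m\ge C\log|S|/\log|B|\).
\end{ls_theorem}

\begin{praeger_theorem}
A non-trivial pronormal subgroup of a transitive permutation group fixes fewer than half of the points.
\end{praeger_theorem}

\begin{lemma}\label{lem:generation}
Let \(\mathcal X\) be a normal set of \(p\)-elements of a group \(\Gamma\), let \(P\) be a Sylow \(p\)-subgroup of \(\Gamma\), and put \(W=\langle\mathcal X\cap P\rangle\). For a subgroup \(H\supset W\), denote by \(\nu(H)\) the number of conjugates of \(W\) contained in \(H\). Then \(\langle\mathcal X\rangle\) lies in a subgroup generated by \(H\) and at most \(\log(\nu(\Gamma)/\nu(H))\) conjugates of \(W\).
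\end{lemma}

\begin{proof}
Each Sylow \(p\)-subgroup \(P_1\) of \(\Gamma\) contains exactly one conjugate of \(W\), namely \(\langle\mathcal X\cap P_1\rangle\). By the Sylow theorems, two conjugates of \(W\) are therefore conjugate in any subgroup containing both.

If \(H\) contains all conjugates of \(W\), then it contains \(\mathcal X\). Otherwise let \(H_1=\langle H,W^g\rangle\), where \(W^g\not\subset H\). In the action of \(H_1\) on the cosets of \(H\), the proportion of points fixed by \(W\) is \(\nu(H)/\nu(H_1)<1\). So the image of \(W\) is a non-trivial pronormal subgroup, and \(\nu(H_1)\ge2\nu(H)\) by the Praeger theorem. Repeat the argument with \(H_1\) in place of \(H\).
\end{proof}

If a group acts on a group \(R\), we put \(\|H\|=\log|R:C_R(H)|\) for its subgroups \(H\), and \(\|g\|=\|\langle g\rangle\|\) for its elements. This function is monotone and invariant under conjugation, and \(\|\langle H_1,H_2\rangle\|\le\|H_1\|+\|H_2\|\).

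\begin{lemma}\label{lem:coprime}
Suppose that a \(p\)-group \(P\) acts faithfully on a \(p'\)-group \(R\). Then \(\|P\|\le2\max_{z\in P}\|z\|\), and the elementary abelian subgroups of \(P\) have rank at most \(\|P\|\).
\end{lemma}

\begin{proof}
For each prime choose a \(P\)-invariant Sylow subgroup of \(R\) and a series in it whose factors are irreducible \(P\)-modules. Let \(V_1,V_2,\dots\) be all these factors. By the standard properties of coprime action, \(\|H\|=\sum_j\log|V_j:C_{V_j}(H)|\) for every subgroup \(H\) of \(P\).

If \(V_j\) is a non-trivial module, then some \(g\in P\) has no non-zero fixed points on it: take a preimage of a non-trivial central element of the image of \(P\). Then \(C_{V_j}(z)\cap C_{V_j}(zg)=0\) for all \(z\in P\). So the average of \(\log|V_j:C_{V_j}(z)|\) over \(P\) is at least \(\frac12\log|V_j|\). Summing over \(j\), we get the first assertion.

For the second one we may assume that \(P\) is elementary abelian. There are at most \(\|P\|\) non-trivial modules \(V_j\). Their kernels have index \(p\) and intersect trivially.
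\end{proof}

\begin{lemma}\label{lem:second}
If \(a_j=1\) and \(M\) does not centralize \(X_j\), then \(\log b_j=\log|X_j|\) is small, and \(\gamma_j\ge2\) with probability at least \(1/2\).
\end{lemma}

\begin{proof}
Put \(K=C_G(X_j)\) and denote images in \(G/K\) by bars. By Lemma~\ref{lem:lifts}(2), \(\gamma_j=|X_j:C_{X_j}(x_0)|\). So the second assertion follows from Lemma~\ref{lem:random}(3).

Let \(i\) be the least index such that \(a_i>1\) and \(X_i\) is visible in \(\overline G\). Since \(M_{j-1}\subset K\) and \(a_j=1\), we have \(i>j\). Put
\[Q=\overline{M_{i-1}},\qquad Y=\overline{M_i},\qquad X=Y/Q\cong X_i,\]
and define \(\|\cdot\|\) by the action of \(\overline G\) on \(R=Q\times X_j\). This action is faithful. Fix a prime divisor \(p\) of \(a_i\) and a Sylow \(p\)-subgroup \(P\) of \(Y\). The group \(Q\) is built from the visible factors \(X_l\) with \(l<i\), and all of them have \(a_l=1\). Since \(p\) divides \(m_{i-1}\), it does not divide \(|R|\) by \eqref{eq:coprime}.

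The order of \(\overline{x_0}\) is coprime to \(|Q|\). Indeed, for a prime divisor of \(|Q|\) take the lowest visible factor \(X_l\) whose order it divides. This prime divides neither \(|\overline{M_{l-1}}|\) nor the order of \(x_{l-1}\). Consequently, \(|Q:C_Q(\overline{x_0})|\) is the product of the numbers \(\gamma_l\) over the visible factors with \(l<i\). Lemma~\ref{lem:random}(1) now gives
\[\E\,\|\overline{x_0}\|\le2\log k.\]

For \(u\in\overline G/Q\), let \(\lambda(u)\) be the minimum of \(\|g\|\) over the preimages \(g\in\overline G\) of \(u\). The function \(\lambda\) is subadditive, and invariant under conjugation and inversion.

\begin{claim*}
The values of \(\lambda\) on \(X\) are small.
\end{claim*}

To prove the claim, fix a value of \(x_i\) for which the conditional expectation of \(\|\overline{x_0}\|\) is at most \(2\log k\). The lifts of this value map injectively into a coset of \(X\) in \(\overline G/Q\). By Markov's inequality, more than half of the images satisfy \(\lambda\le4\log k\). Let \(A\) be the set of these images. If every preimage of \(x_i\) is a lift, then \(|A|>|X|/2\), so \(A^{-1}A=X\) and we are done.

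Otherwise, as in the proof of Lemma~\ref{lem:first}, we have \(X=S^t\) and \(b_i\ge2^t\). By that lemma, \(\log b_i\) and \(t\) are small. Also \(|A|>a_i/2=|X|/(2b_i)\), and in particular \(|A|\ge2\). Take \(1\ne u\in A^{-1}A\) and a simple factor \(S\) of \(X\) on which \(u\) has a non-trivial projection. Consider the normal subset
\[B=\{v\in S:\lambda(v)\le16\log k\}.\]
It contains all commutators \([u,v]\) with \(v\in S\), so \(|B|\ge2\). Some coset of \(S\) contains at least \(|S|/(2b_i)\) elements of \(A\), so \(|B|\ge|S|/(2b_i)\). Hence \(\log|S|/\log|B|\le2+\log b_i\), and \(\lambda\) is small on \(S\) by the Liebeck--Shalev theorem. The \(t\) simple factors are conjugate in \(\overline G/Q\), and the claim follows.

Let \(z\in P\). By the claim, there is \(g\in zQ\) with small \(\|g\|\). The element \(g_p\) is a power of \(g\), and it is conjugate to \(z\) because \(p\) does not divide \(|Q|\). So \(\|z\|\) is small. By Lemma~\ref{lem:coprime}, \(\|P\|\) is small too.

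Next we find a subgroup \(J\supset P\) such that \(JQ=Y\) and \(\|J\|\) is small. If \(X\) is abelian, take \(J=P\). If \(X=S^t\), then \(t\le\|P\|\) by Lemma~\ref{lem:coprime}, and \(X\) is generated by \(2t\) elements. In this case adjoin to \(P\) the preimages of these elements provided by the claim.

Apply Lemma~\ref{lem:generation} to the set of all \(p\)-elements of \(Y\), so that \(\nu\) counts Sylow \(p\)-subgroups. The group \(J\) has at least as many of them as \(X\), and \(Y\) has \(|Q:C_Q(P)|\) times as many as \(X\). So \(\log(\nu(Y)/\nu(J))\le\|P\|\). Thus the subgroup \(Y_0\) generated by the \(p\)-elements of \(Y\) satisfies \(\|Y_0\|\le\|J\|+\|P\|^2\). This subgroup is non-trivial and normal in \(\overline G\), so its centralizer in the chief factor \(X_j\) is trivial. Therefore \(\log|X_j|\le\|Y_0\|\) is small.
\end{proof}

\begin{lemma}\label{lem:third}
The number \(\log(|M|/n)\) is small.
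\end{lemma}

\begin{proof}
By Lemma~\ref{lem:random}(1), at most \(2\log k\) indices satisfy the assumptions of Lemma~\ref{lem:first} or Lemma~\ref{lem:second}. So the sum of \(\log b_i\) over these indices is small. It remains to deal with the factors which have \(a_i=1\) and are centralized by \(M\).

Fix a prime \(p\), and let \(j\) be the least index such that \(p\) does not divide \(m_j\). The remaining factors which are \(p\)-groups all lie above \(M_j\). Let \(A_p\) be the sum of \(\log|X_i|_p\) over those \(i>j\) for which \(M\) does not centralize \(X_i\). For \(i>j\) the number \(|X_i|_p\) divides \(b_i\), so \(\sum_pA_p\) is small. It suffices to prove that the product of the orders of the central \(p\)-factors in a chief series of the group \(M/M_j\) is at most \(2^{3A_p^2}\).

Refine our series to a chief series of \(M/M_j\). We descend along it and follow the number \(\mu(\Delta)=\log|H_2(\Delta)|_p\) for the successive quotients \(\Delta\). Consider a step from \(\Delta/X\) to \(\Delta\), where \(X\) is a minimal normal subgroup. By Lemma~\ref{lem:random}(2), \(\Delta\) is generated by \(p'\)-elements, so \(\Delta/\Delta'\) is a \(p'\)-group. If \(X\) is central of order \(p\), then Ganea's exact sequence
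\[X\otimes\Delta/\Delta'\to H_2(\Delta)\to H_2(\Delta/X)\to X\to\Delta/\Delta'\]
shows that \(\mu\) decreases by \(\log p\).

In the other cases the Lyndon--Hochschild--Serre spectral sequence shows that \(\mu\) increases by at most
\[\log|H_2(X)|_p+\log|H_1(\Delta/X,X/X')|_p .\]
The first term is at most \((\log|X|_p)^2\) by \eqref{eq:green}. The second one vanishes unless \(X\) is a \(p\)-group. In that case put \(Z=C_\Delta(X)\) and let \(X^*\) be the dual module. Then
\[|H_1(\Delta/X,X)|=|H^1(\Delta/X,X^*)|\le|H^1(\Delta/Z,X^*)|\cdot|\Hom_\Delta(Z/X,X^*)|.\]
The first factor is less than \(|X|\), because \(|H^1(\Gamma,V)|<|V|\) for every faithful irreducible module \(V\) of a finite group \(\Gamma\) \cite{AG}. The second factor is at most \(|X|^u\), where \((X^*)^u\) is the largest quotient of this form of \(Z/X\). As \(X^*\) is non-central, \(|X|^u\le2^{A_p}\).

So each of these steps increases \(\mu\) by at most \(3A_p\log|X|_p\), and the total increase is at most \(3A_p^2\). Since \(\mu\) starts at \(0\) and stays non-negative, the total decrease is also at most \(3A_p^2\).
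\end{proof}

The last step uses a generalization of the congruences of Kulakoff and Hall. We state only the case that we need.

\begin{mt_theorem}
If an odd prime \(p\) divides \(\gcd(n,|G|)\) and the Sylow \(p\)-subgroups of \(G\) are not cyclic, then \(\gcd(pn,|G|)\) divides \(|L_n(G)|\).
\end{mt_theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmata~\ref{lem:random}(2) and~\ref{lem:third}, it suffices to show that \(\log|\langle L_n(G)\rangle:M|\) is small. By the Hall theorem, a coset of \(M\) which contains a solution contains at least \(n\) solutions. So the image of \(L_n(G)\) in \(G/M\) has at most \(k\) elements. This image is normal and closed under taking powers. Let \(\mathcal X_p\) be the set of its \(p\)-elements. The group \(\langle L_n(G)\rangle/M\) is the product of the normal subgroups \(\Gamma_p=\langle\mathcal X_p\rangle\).

Suppose that \(\Gamma_p\ne1\). Then \(p\) divides both \(n\) and \(|G|/n\). A Sylow \(p\)-subgroup \(P\) of \(G\) is not cyclic, since otherwise \(L_n(P)\) would be the unique subgroup of order \(n_p\) in \(P\), which lies in \(M\). By the Murai--Takegahara theorem, \(p\) divides \(2k\). So there are at most \(1+\log k\) such primes, and it remains to show that each \(\log|\Gamma_p|\) is small.

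Put \(P_0=P\cap M\). If the exponent of \(P_0\) is less than \(n_p\), then all elements of order \(p\) in \(P/P_0\) are images of solutions. So the elementary abelian subgroups of \(P/P_0\) have order at most \(k\). Otherwise \(P_0\) has a cyclic subgroup of index at most \(|M|/n\). Then every elementary abelian subgroup \(A\) of \(P\) satisfies \(|A\cap P_0|\le p|M|/n\), and \(|A:A\cap P_0|\le k\) because \(A\) consists of solutions.

Thus the abelian subgroups of \(P/P_0\), or those of \(P\), have small rank. A \(p\)-group whose abelian subgroups have rank at most \(r\) is generated by at most \(Cr^2\) elements. Indeed, a maximal abelian normal subgroup is self-centralizing, and its \(p\)-groups of automorphisms have rank at most \(r(5r-1)/2\) \cite[Lemma~7.44]{Rob}. We conclude that every \(p\)-subgroup of \(G/M\) is generated by \(\rho\) elements, where \(\rho\) is small.

Apply Lemma~\ref{lem:generation} to \(\mathcal X_p\subset\Gamma_p\) with \(H=W\). By the Burnside basis theorem, each conjugate of \(W\) is generated by \(\rho\) elements of \(\mathcal X_p\). So \(\nu(\Gamma_p)\le k^\rho\), and \(\Gamma_p\) is generated by \(m\le\rho(1+\rho\log k)\) elements of \(\mathcal X_p\). Each of them has order at most \(k\) and has at most \(k\) conjugates. Hence
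\[|\Gamma_p:\Gamma_p'|\le k^m\qquad\text{and}\qquad|\Gamma_p:Z(\Gamma_p)|\le k^m .\]
Finally, \(\Gamma_p'\cap Z(\Gamma_p)\) is a quotient of \(H_2(\Gamma_p/Z(\Gamma_p))\). By \eqref{eq:green},
\[\log|\Gamma_p|\le2m\log k+(m\log k)^2,\]
which is small.
\end{proof}

\begin{example}\label{ex:lower}
Let \(r\ge2\). Let \(P\) be the group generated by involutions \(t_1,\dots,t_r\) and independent central involutions \(z_3,\dots,z_{2r-1}\), subject to \([t_i,t_j]=z_{i+j}\) for \(i<j\). Put \(Z=\langle z_3,\dots,z_{2r-1}\rangle\). If \(i_1<\dots<i_m\) and \(m\ge2\), then the square of \(t_{i_1}\cdots t_{i_m}\) involves \(z_{i_1+i_2}\) exactly once. So \(L_2(P)=Z\cup t_1Z\cup\dots\cup t_rZ\).

Let \(B\) be the free group of rank \(r\) in the variety of groups of exponent \(3\) and class at most \(2\). Put \(G=P\ltimes B^r\), where \(t_i\) inverts the free generators of the \(i\)-th copy of \(B\) and centralizes the other copies. The centralizer of \(t_i\) in \(B^r\) has index \(3^r\), so
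\[2k=|L_2(G)|=2^{2r-3}(1+r3^r)\le2^{Cr}.\]
The group \(G\) is generated by involutions, because \([B^r,P]=B^r\). Its order exceeds \(3^{r^3/2}\). Thus \(|\langle L_2(G)\rangle|\ge2^{c(\log k)^3}\), and \(k\) can be arbitrarily large.
\end{example}

\section{Some corollaries}

Put \(f(k)=2^{C(\log k)^C}\), with the constant of the main theorem. For a possibly infinite group \(G\), let \(\gcd(G,n)\) be the least common multiple of those orders of its subgroups which divide \(n\), as in \cite{BKV} and \cite{Khu}.

\begin{corollary}
If the equation \(x^n=1\) has a finite number \(k\gcd(G,n)\) of solutions in an arbitrary group \(G\), then they generate a subgroup of order at most \(f(k)\gcd(G,n)\).
\end{corollary}

\begin{proof}
By Dietzmann's lemma, a finite normal set of elements of finite order generates a finite subgroup. So \(N=\langle L_n(G)\rangle\) is finite. It contains all subgroups of order dividing \(n\), whence \(\gcd(G,n)=\gcd(|N|,n)\). Apply the main theorem to \(N\) and this divisor of \(|N|\).
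\end{proof}

\begin{corollary}
If a finite group \(G\) has exactly \(k|G|_\pi\) \(\pi\)-elements, then it has a normal subgroup \(N\) of \(\pi'\)-index such that \(|N|_{\pi'}\le f(k)\). In particular, if \(G\) has \(k|G|_{p'}\) elements of order prime to \(p\), then its \(p\)-hyperfocal subgroup (a Sylow \(p\)-subgroup of \(O^p(G)\)) has order at most \(f(k)\).
\end{corollary}

\begin{proof}
Take \(n=|G|_\pi\) and \(N=\langle L_n(G)\rangle\).
\end{proof}

\begin{corollary}
Suppose that a (possibly infinite) group \(F\) maps onto \(\Z/n\Z\), that \(n\) divides the order of a finite group \(G\), and that \(|\Hom(F,G)|\le kn\). Then \(G\) has a normal subgroup \(N\) of order at most \(f(k)\,n\) such that the homomorphisms \(F\to G\) induce at most \(k\) distinct homomorphisms \(F\to G/N\).
\end{corollary}

\begin{proof}
Take \(N=\langle L_n(G)\rangle\). Since \(|L_n(G)|\le|\Hom(F,G)|\), the main theorem gives \(|N|\le f(k)\,n\). For each prime \(p\), the group \(N\) contains a subgroup \(H\) of order \(n_p\). By the main theorem of \cite{BKV}, \(|H|\) divides the cardinality of every set of homomorphisms \(F\to G\) which is closed under conjugation by \(H\) and contains, together with \(\phi\), all homomorphisms \(\psi\) such that \(\psi(x)\in\phi(x)H\) for all \(x\in F\). Each fibre of the map \(\Hom(F,G)\to\Hom(F,G/N)\) is such a set. So the cardinality of each fibre is divisible by \(n\), and at most \(k\) fibres are non-empty.
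\end{proof}

\end{document}
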